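\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[The inverse first-passage time boundary at large times]
{Location and large-time asymptotics\\ of the inverse first-passage time boundary\\
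of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60J65, 60G40; 60E15, 35R35}
\keywords{inverse first-passage time problem, Brownian motion, hazard rate,
concave majorant, free boundary, Airy function}

\begin{abstract}
We determine where the solution $b$ of the inverse first-passage time problem for
Brownian motion lies at large times. To an arbitrary target distribution we attach an
explicit function $D$, built from the concave majorant of the cumulative hazard. At every
time $t$ the mean position of the surviving paths differs from $D(t)$ by at most
$C\sqrt t$, with a universal constant $C$. The same is true of $b(t)$ as soon as the hazard
rate is at least of order $1/t$, however irregular it is. For regular hazard rates we find
the next term. It is a power of $t$ with an Airy constant if the rate decays, Bramson's
logarithm if the rate converges, and a Gaussian quantile correction, which we obtain
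together with its constant, if the rate grows. This covers all Weibull and Gamma
distributions. The proofs combine a stochastic comparison of stopping times with an entropy
bound and a reversible killing rule.
\end{abstract}
\maketitle

\section{Introduction}

Let $(B_t)_{t\ge0}$ be a standard Brownian motion started at $0$ and let $\xi$ be a random
variable in $(0,\infty)$. A solution of the inverse first-passage time problem is a function
$b$ for which
\[
\tau_b\coloneqq\inf\{t>0: B_t\le b(t)\}
\]
is distributed as $\xi$. A solution always exists and is unique, but it is defined only
implicitly, and it is known in closed form for very few distributions. One would therefore
like to read off from the law of $\xi$ where $b$ lies. For small $t$ this was done in
\cite{CCCS06}. The present paper treats the corresponding problem for large $t$. The answer
is of a different nature, because $b(t)$ now depends on the whole history of the hazard rate
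of $\xi$.

The problem goes back to Shiryaev, who asked about exponentially distributed $\xi$.
Existence was first proved in \cite{Anu80}, for reflected Brownian motion. Existence and
uniqueness for Brownian motion are due to \cite{CCCS06,CCCS11} for atomless $\xi$ and to
\cite{EJ16} for general $\xi$; see \cite{BEES18} for another proof and \cite{KS23} for L\'evy
processes and diffusions. Continuity and smoothness of $b$ are studied in
\cite{CCCS11,EJ16,CCS22}, qualitative properties in the reflected case in \cite{KK23}, and
numerical methods in \cite{ZS09}. As far as we know, the large-time behaviour of $b$ has
been determined only for distributions that come from an explicit boundary and for the
exponential distribution. In the latter case $b$ is the free boundary of the Fisher--KPP type
problem of \cite{DFPS19,BBP19}. Its expansion was derived formally in \cite{BBD18}, and the
front position is established in \cite{BPT25}. Much more is known about the direct problem,
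in which a smooth curve is given and the tail of its passage time is sought; see
\cite{Nov81,Bra83,Ler86,Gro89,BBHR17}. These results do not transfer to the inverse problem
as they stand. They need information on the derivatives of the curve, which is not available
for $b$. Moreover, the comparison principle of \cite{KK23,KS23} requires an inequality
between hazard rates, and asymptotic estimates of tails do not provide one.

Our approach is as follows. Among all stopping times with a given bound on the survival
function, the passage time keeps the highest paths alive. We prove this by the time
discretisation and truncation argument of \cite{DFPS19,KK23,KS23}. Every explicit killing
rule then gives a lower bound for the position of the survivors. We build such a rule from
pieces on which the killed process is reversible, so that its mean displacement is known
exactly. A matching upper bound comes from F\"ollmer's formula for the relative entropy. A
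separate argument shows that the boundary stays close to the survivors. For the finer
asymptotics we enclose the law of the survivors between those for two explicit curves.

The results are connected with earlier work in the following ways.
\begin{itemize}
\item The concave majorant enters as it does in the formula of \cite{BK04} for the maximum
of the continuous random energy model. Our estimate holds at finite times, and its constant
does not depend on the distribution.
\item The three regimes of Theorem~\ref{thm:regular} parallel those for branching processes
with time-dependent variance \cite{FZ12}. The Airy correction was found in that setting in
\cite{MZ16,NRR15,Mal15}.
\item If $\xi$ has hazard rate $h$, the conditional density of the survivors solves
$u_t=\frac12u_{xx}+h(t)u$ to the right of $b$, vanishes at $b$ and has mass one. This is the
free boundary problem associated with branching and selection at a time-dependent rate
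\cite{Klu23,Mer26}, and our theorems locate its front.
\end{itemize}

Section~\ref{s:results} contains the statements and examples. The comparison of stopping
times is established in Section~\ref{s:comparison}. The three theorems are proved in
Sections~\ref{s:survivors}, \ref{s:boundary} and~\ref{s:regular}. An estimate for Brownian
motion in a linear potential is deferred to Appendix~\ref{s:airy}.

\section{Main results}\label{s:results}

\begin{definition}
A \emph{boundary function} is an upper semicontinuous map $(0,\infty)\to[-\infty,\infty]$.
\end{definition}

For a random variable $\xi$ in $(0,\infty)$ we write
\[
S(t)\coloneqq\PP(\xi>t),\qquad H(t)\coloneqq-\log S(t),\qquad
t^\xi\coloneqq\sup\{t:S(t)>0\}.
\]
By \cite{EJ16} there is a boundary function $b$, unique on $(0,t^\xi)$, such that $\tau_b$ has
the law of $\xi$. (The problem with an upper boundary is obtained by changing signs.)
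Throughout, $b$ denotes this solution and $\tau\coloneqq\tau_b$. We say that $\xi$ has
\emph{hazard rate} $h$ on an interval if $H$ is absolutely continuous there with derivative
$h$. The standard normal density and tail are denoted by $\phi$ and $\Phibar$.

\begin{definition}
For $t\in(0,t^\xi)$ let $\widehat H_t$ be the least concave majorant of $H$ on $[0,t]$. We set
\[
\psi_t(s)\coloneqq\sqrt{2\widehat H_t'(s)},\qquad D(t)\coloneqq\int_0^t\psi_t(s)\dd s .
\]
\end{definition}

Since $H$ is non-decreasing and $H(0+)=0$, the function $\widehat H_t$ is continuous and
non-decreasing on $[0,t]$, with $\widehat H_t(0)=0$ and $\widehat H_t(t)=H(t)$. If $H$ is
concave, then $D(t)=\int_0^t\sqrt{2H'(s)}\dd s$. If $H$ is convex, then $D(t)=\sqrt{2tH(t)}$.

\begin{theorem}[Survivors]\label{thm:survivors}
There is a universal constant $C$ such that for every $\xi$ and every $t\in(0,t^\xi)$
\[
D(t)-C\sqrt t\;\le\;\E[B_t\mid\tau>t]\;\le\;D(t).
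\]
\end{theorem}

By Lemma~\ref{lem:properties} the conditional variance of $B_t$ is at most $t$, so the
theorem locates the bulk of the survivors. For the boundary itself some assumption is needed,
because $b=-\infty$ on every open interval that $\xi$ does not charge.

\begin{theorem}[Boundary]\label{thm:boundary}
For every $\xi$ and every $t\in(0,t^\xi)$ we have $b(t)\le D(t)$. If $\kappa\in(0,1]$ and
$\xi$ has a hazard rate $h\ge\kappa/t$ on $[t/2,t]$, then
\[
b(t)\ge D(t)-C\sqrt{t\log(2/\kappa)},
\]
where $C$ is a universal constant.
\end{theorem}

\begin{corollary}\label{cor:first}
If $t^\xi=\infty$ and $\xi$ eventually has a hazard rate with $th(t)\to\infty$, then
$b(t)/D(t)\to1$ as $t\to\infty$.
\end{corollary}

\begin{remark}
By Brownian scaling, $\sqrt t$ is the only possible order for a universal error. The
dependence on $\kappa$ is also of the right order. Indeed, for the exponential law with rate
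$\kappa\to0$ we have $D(1)\to0$, while $b(1)\sim-\sqrt{2\log(1/\kappa)}$ by scaling and the
small-time result of \cite{CCCS06}.
\end{remark}

\begin{example}
For the uniform distribution on $(0,1)$ we get $b(t)=\sqrt{-2\log(1-t)}+O(1)$ as
$t\uparrow1$. As a second example, suppose that $H(t)\sim\lambda t$ with $\lambda>0$ and that
$th(t)$ is eventually bounded away from $0$. Then $\widehat H_t(ts)/t\to\lambda s$ uniformly on
$[0,1]$, so the derivatives converge almost everywhere. Fatou's lemma and the bound
$D(t)\le\sqrt{2tH(t)}$ give $b(t)\sim\sqrt{2\lambda}\,t$. In particular, a positive periodic
hazard rate that is bounded away from $0$ produces the speed $\sqrt{2\bar h}$, where $\bar h$ is
its mean, and not the mean of $\sqrt{2h}$.
\end{example}

\subsection{Regular hazard rates}

Suppose now that $t^\xi=\infty$ and that $\xi$ has a continuous, positive hazard rate $h$ on
some interval $[T,\infty)$. We consider the following conditions as $t\to\infty$:
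\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $h$ is $C^1$ and $th'(t)/h(t)\to\beta-1$ for some $\beta\in(0,1)$.
\item\label{R2} $h$ is $C^1$, $h(t)\to\lambda\in(0,\infty)$ and
$\int_T^\infty\sqrt s\,|h'(s)|\dd s<\infty$.
\item\label{R3} $th(t)/H(t)\to\beta$ for some $\beta\in(1,\infty)$.
\end{enumerate}
Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\Ai$.

\begin{theorem}[Regular hazard rates]\label{thm:regular}
The following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] Under \ref{R1},
\[
b(t)=\int_T^t\sqrt{2h(s)}\dd s
-\left(\frac{3a(1-\beta)^{2/3}}{3-\beta}+o(1)\right)\frac{t^{1/3}}{(2h(t))^{1/6}} .
\]
\item[(b)] Under \ref{R2},
\[
b(t)=\int_T^t\sqrt{2h(s)}\dd s-\frac{3}{2\sqrt{2\lambda}}\log t+O(1).
\]
\item[(c)] Under \ref{R3},
\[
b(t)=\sqrt{2tH(t)}-\sqrt{\frac{t}{8H(t)}}
\left(\log\frac{4\pi\beta^2H(t)}{(\beta-1)^2}+o(1)\right).
\]
Moreover, given $\tau>t$, the variable $\sqrt{2H(t)/t}\,(B_t-b(t))$ converges in law to the
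sum of two independent exponential variables with rates $1$ and $\beta$.
\end{enumerate}
\end{theorem}

\begin{example}
For the Weibull distribution $S(t)=\exp(-t^\beta)$ with $\beta<1$ we obtain
\[
b(t)=\frac{2\sqrt{2\beta}}{1+\beta}\,t^{(1+\beta)/2}
-\left(\frac{3a(1-\beta)^{2/3}}{(3-\beta)(2\beta)^{1/6}}+o(1)\right)t^{(3-\beta)/6},
\]
and with $\beta>1$ we obtain
\[
b(t)=\sqrt2\,t^{(1+\beta)/2}-\frac{t^{(1-\beta)/2}}{\sqrt8}
\left(\beta\log t+\log\frac{4\pi\beta^2}{(\beta-1)^2}+o(1)\right).
\]
For the Gamma distribution with shape $k>0$ and rate $1$ we have
$h(t)=1-(k-1)/t+O(t^{-2})$ and $h'(t)=O(t^{-2})$. Hence
\[
b(t)=\sqrt2\,t-\frac{2k+1}{2\sqrt2}\log t+O(1).
\]
\end{example}

\begin{remark}
For the exponential distribution, part (b) is not new, and \cite{BPT25} is more precise.
Conditions \ref{R1}--\ref{R3} do not exhaust the regularly varying hazard rates. For example,
if $h(t)=\log t$ or $h(t)=1/t$ for large $t$, we obtain only the estimate of
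Theorem~\ref{thm:boundary}.
\end{remark}

\section{Comparison of stopping times}\label{s:comparison}

This section provides the inequality on which the rest of the paper depends. Stopping times
may refer to any filtration in which $B$ is a Brownian motion, so independent randomisation
is allowed. We write
\[
F(t,x)\coloneqq\PP(\tau>t,\,B_t>x),\qquad m(t)\coloneqq\E[B_t\mid\tau>t].
\]

\begin{proposition}\label{prop:dominance}
Let $g$ be a boundary function and let $\sigma$ be a stopping time such that
$\PP(\sigma>s)\le\PP(\tau_g>s)$ for all $s\in(0,t]$. Then
\[
\PP(\sigma>t,\,B_t>x)\le\PP(\tau_g>t,\,B_t>x)\qquad\text{for all }x\in\R.
\]
\end{proposition}

The inequality is implicit in the optimal stopping representation of \cite{EJ16}, and for
equal laws it is closely related to the optimality result of \cite{BEES18}. We give a direct
proof, which adapts the induction in \cite[Lemma~4.1]{KK23} and \cite[Section~4]{KS23}. The
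second step of the next proof is the argument of \cite[Lemma~6.2]{EJ16} in the form given in
\cite[Section~6]{KS23}.

\begin{lemma}\label{lem:discrete}
Let $g$ be a boundary function. Let $A\subset(0,\infty)$ be a countable set such that
$\{(s,g(s)):s\in A\}$ is dense in the graph of $g$. Then for every $t\in A$, almost surely,
\[
\{\tau_g>t\}=\{B_s>g(s)\text{ for all }s\in A\cap(0,t]\}.
\]
\end{lemma}

\begin{proof}
Since $B-g$ is lower semicontinuous, $\tau_g>t$ holds if and only if $B>g$ on $(0,t]$. On the
event on the right-hand side we have $B\ge g$ on $(0,t]$, by density and the continuity of $B$.

For rational $r\in(0,t)$ the variable $\inf_{[r,t]}(B-g)$ is the sum of $B_r$ and a variable
in $[-\infty,\infty]$ that is independent of $B_r$. It therefore vanishes with probability
zero. So, almost surely, $B\ge g$ on $(0,t]$ implies $B>g$ on $(0,t]$.
\end{proof}

Such a set $A$ always exists, and we may add finitely many given times to it. Thus
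$\{\tau_g>t\}$ is the decreasing limit of events that involve only finitely many times.

\begin{proof}[Proof of Proposition~\ref{prop:dominance}]
Let $0=s_0<s_1<\dots<s_n=t$ and put
\begin{align*}
U_k(x)&\coloneqq\PP\bigl(B_{s_j}>g(s_j)\text{ for }1\le j\le k,\ B_{s_k}>x\bigr),\\
V_k(x)&\coloneqq\PP(\sigma>s_k,\ B_{s_k}>x).
\end{align*}
Let $P_k$ denote convolution with the centred normal law of variance $s_k-s_{k-1}$. As
$P_kU_{k-1}$ is non-increasing, we have
\[
U_k(x)=P_kU_{k-1}\bigl(x\vee g(s_k)\bigr)=\min\{P_kU_{k-1}(x),\,U_k(-\infty)\}.
\]
On the other hand,
\[
V_k(x)\le\min\{P_kV_{k-1}(x),\,\PP(\sigma>s_k)\},
\]
and $\PP(\sigma>s_k)\le\PP(\tau_g>s_k)\le U_k(-\infty)$. Since $V_0\le U_0$, induction gives
$V_n\le U_n$. Now let the set of times increase to $A\cap(0,t]$ and apply
Lemma~\ref{lem:discrete}.
\end{proof}

\begin{lemma}\label{lem:properties}
Let $0<r\le t<t^\xi$.
\begin{enumerate}
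\item[(a)] The law of $B_t$ given $\tau>t$ stochastically dominates the convolution of the
law of $B_r$ given $\tau>r$ with the centred normal law of variance $t-r$.
\item[(b)] The variance of $B_t$ given $\tau>t$ is at most $t$, and for $y\ge0$
\[
\PP(B_t\le m(t)-y\mid\tau>t)\le e^{-y^2/(2t)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that the boundary is monitored at finitely many times, including $r$ and
$t$. The conditional law then evolves by Gaussian convolutions, which preserve the stochastic
order, and by conditioning on exceeding a level, which makes a law stochastically larger.
This proves the claim in the discrete case. By Lemma~\ref{lem:discrete} the conditional laws
converge in total variation as the set of times increases.

(b) Write $B_s=\beta_s+sB_t/t$, where the bridge $\beta$ is independent of $B_t$. Finitely
many conditions $\beta_s+sx/t>b(s)$ define a convex set of pairs $(\beta,x)$. By Pr\'ekopa's
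theorem \cite{Pre73} their probability is a log-concave function of $x$, and so is the
decreasing limit of these probabilities. Hence the conditional density of $B_t$ is
$e^{-x^2/(2t)}$ times a log-concave function. A law of this form has variance at most $t$ by
the Brascamp--Lieb inequality \cite{BL76}, and its exponential tilts have the same form. So the
logarithm of the moment generating function has second derivative at most $t$, and
Chernoff's bound finishes the proof.
\end{proof}

\section{Location of the survivors: Proof of Theorem~\ref{thm:survivors}}\label{s:survivors}

Both bounds rest on a variational description of $D$. For the upper bound we show that the
drift of the conditioned process is admissible in this variational problem. For the lower
bound we turn an almost optimal drift into a killing rule and apply
Proposition~\ref{prop:dominance}.

Let $\mathcal A_t$ be the set of measurable $f:[0,t]\to[0,\infty]$ such that
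\[
\frac12\int_0^sf^2\ge H(s)\quad\text{for all }s\le t,\qquad \frac12\int_0^tf^2=H(t).
\]

\begin{lemma}\label{lem:variational}
We have $D(t)=\max_{f\in\mathcal A_t}\int_0^tf$. Moreover, for $0<s\le t<t^\xi$,
\begin{equation}\label{eq:Dcont}
D(t)\le D(s)+\sqrt{2t\,(H(t)-H(s))}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\psi_t\in\mathcal A_t$. Let $f\in\mathcal A_t$ and let $f_*$ be its non-increasing
rearrangement. The function $s\mapsto\frac12\int_0^sf_*^2$ is concave and majorises $H$. It
therefore majorises $\widehat H_t$, with equality at $t$. Since the square root is concave, the
Hardy--Littlewood--P\'olya majorisation inequality gives $\int_0^tf_*\le\int_0^t\psi_t$.

For \eqref{eq:Dcont} choose $r\le s$ with $\widehat H_t(r)=H(s)$. Then
$\psi_t\mathbf 1_{[0,r]}$ belongs to $\mathcal A_s$, and the Cauchy--Schwarz inequality gives
$\int_r^t\psi_t\le\sqrt{2t(H(t)-H(s))}$.
\end{proof}

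The next lemma describes the pieces of our killing rule. For $z\ge0$ put
\[
G(z)\coloneqq\frac4\pi\int_0^\infty\frac{u^2}{(1+u^2)^2}\,e^{-(1+u^2)z^2/2}\dd u .
\]
This function decreases continuously from $1$ to $0$. Restricting the integral to
$u\le1/(1+z)$ for the lower bound, we find
\begin{equation}\label{eq:G}
\tfrac1{16}(1+z)^{-3}e^{-z^2/2}\le G(z)\le e^{-z^2/2}.
\end{equation}

\begin{lemma}\label{lem:block}
Let $v,\ell>0$, let $X$ be exponential with rate $2v$ and independent of $B$, and let
$\rho\coloneqq\inf\{s\ge0:X+B_s-vs\le0\}$. Then
\[
\PP(\rho>s)=G(v\sqrt s)\le G(v\sqrt\ell)^{s/\ell}\quad\text{for }s\le\ell,
\qquad \E[B_\ell\mid\rho>\ell]=v\ell .
\]
\end{lemma}

\begin{proof}
The transition density of Brownian motion killed at $0$ is
\begin{equation}\label{eq:p0}
p^0_s(x,y)=\frac{e^{-(x-y)^2/(2s)}}{\sqrt{2\pi s}}\bigl(1-e^{-2xy/s}\bigr)
=\frac2\pi\int_0^\infty e^{-k^2s/2}\sin(kx)\sin(ky)\dd k .
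\end{equation}
By Girsanov's theorem, on $\{\rho>s\}$ the pair $(X,\,X+B_s-vs)$ has density
\[
2v\,e^{-v(x+y)-v^2s/2}\,p^0_s(x,y),\qquad x,y>0.
\]
This is symmetric in $x$ and $y$. The two coordinates thus have the same conditional mean,
which is the last claim. Integrating the density with the help of
$\int_0^\infty e^{-vx}\sin(kx)\dd x=k/(v^2+k^2)$ gives $\PP(\rho>s)=G(v\sqrt s)$. As a function
of $s$ this is a mixture of exponentials. It is therefore log-convex, and it equals $1$ at
$s=0$, which proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survivors}]
By Brownian scaling we may assume $t=1$. We write $\psi\coloneqq\psi_1$.

\textbf{Upper bound.} Let $\QQ\coloneqq\PP(\,\cdot\mid\tau>1)$ and let $(\mathcal F_s)$ be the
Brownian filtration. We use F\"ollmer's formula \cite{Fol85}, see also \cite{Leh13}. It provides
a progressive process $u$ such that $B-\int_0^\cdot u_r\dd r$ is a $\QQ$-Brownian motion and
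the relative entropy of $\QQ$ with respect to $\PP$ on $\mathcal F_s$ equals
$\frac12\E_\QQ\int_0^su_r^2\dd r$. This entropy is at least $H(s)$, because $\QQ(\tau>s)=1$ and
$\PP(\tau>s)=S(s)$. For $s=1$ it equals $H(1)$. Hence $f(r)\coloneqq(\E_\QQ u_r^2)^{1/2}$ belongs
to $\mathcal A_1$, and Lemma~\ref{lem:variational} yields
\[
m(1)=\int_0^1\E_\QQ u_r\dd r\le\int_0^1f\le D(1).
\]

\textbf{Rounding the drift.} For integers $i\ge0$ consider the interval
\[
I_i\coloneqq\{s\in(0,1): i^2\le\psi(s)<(i+1)^2\}.
\]
Define $f$ to be $(i+1)^2$ on an initial part of $I_i$ and $i^2$ on the rest, where the dividing
point is chosen so that $\int_{I_i}f^2=\int_{I_i}\psi^2$. Then $f$ is non-increasing and
$\int_0^sf^2\ge\int_0^s\psi^2$ for all $s$, with equality at $s=1$. So $f\in\mathcal A_1$. With
$p=i^2$ and $q=(i+1)^2$ we have $f=(f^2+pq)/(p+q)$ on $I_i$. Therefore
\[
\int_{I_i}(\psi-f)=\int_{I_i}\frac{(\psi-p)(q-\psi)}{p+q}
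\le\frac{(q-p)^2}{4(p+q)}\,|I_i|\le\frac{|I_i|}2 .
\]
Up to its endpoints, the set $\{f=i^2\}$ is an interval $J_i=(\alpha_i,\alpha_i+\ell_i]$, and we
have shown that
\begin{equation}\label{eq:round}
\sum_{i\ge1}i^2\ell_i\ge D(1)-\tfrac12 .
\end{equation}

\textbf{The killing rule.} For each $i\ge1$ with $\ell_i>0$ define $z_i>0$ by
$G(z_i)=\exp(-i^4\ell_i/2)$, and put $v_i\coloneqq z_i/\sqrt{\ell_i}$. Let the $X_i$ be
exponential with rates $2v_i$, independent of each other and of $B$. Let $\sigma$ be the infimum
of the times $s$ such that $s\in J_i$ for one of these $i$ and
\[
X_i+B_s-B_{\alpha_i}-v_i(s-\alpha_i)\le0 .
\]
The conditions on different intervals are independent. By Lemma~\ref{lem:block},
\[
\PP(\sigma>s)\le\exp\Bigl(-\frac12\int_0^sf^2\Bigr)\le S(s)\qquad\text{for }s\in(0,1],
\]
and both inequalities are equalities at $s=1$. Proposition~\ref{prop:dominance} now shows that
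the law of $B_1$ given $\tau>1$ stochastically dominates its law given $\sigma>1$. Using
independence and Lemma~\ref{lem:block} once more, we obtain
\begin{equation}\label{eq:meanlower}
m(1)\ge\E[B_1\mid\sigma>1]=\sum_{i\ge1}v_i\ell_i .
\end{equation}
The intervals $J_i$ can accumulate only at $0$. This does not affect the last equality, since
$B_s\to0$ in $L^1$ as $s\to0$.

By \eqref{eq:G} we have $z_i^2\le i^4\ell_i\le i^4$ and
$i^4\ell_i-z_i^2\le2\log16+6\log(1+z_i)$. Consequently
\[
(i^2-v_i)\ell_i=\frac{i^4\ell_i-z_i^2}{i^2+v_i}\le\frac{2\log16+6\log(1+i^2)}{i^2}.
\]
The right-hand side is summable and does not depend on $\xi$. Together with \eqref{eq:round}
and \eqref{eq:meanlower} this gives $m(1)\ge D(1)-C$.
\end{proof}

\section{Location of the boundary: Proof of Theorem~\ref{thm:boundary}}\label{s:boundary}

All survivors lie above the boundary, so
\begin{equation}\label{eq:upper}
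b(t)\le m(t),\qquad\text{and}\qquad F(t,x)<S(t)\ \Longrightarrow\ b(t)<x .
\end{equation}
The lower bound on the hazard rate is needed for the converse direction. It forces the
boundary to follow the survivors on every time scale. The next lemma makes this precise; it is
a quantitative relative of the continuity criteria in \cite{CCCS11} and \cite[Section~8]{EJ16}.

\begin{lemma}\label{lem:edge}
Let $0<s<t<t^\xi$, $L\ge t-s$ and $\kappa\in(0,1]$. Assume that $\xi$ has a hazard rate
$h\ge\kappa/L$ on $[s,t]$. If $F(s,x)\ge(1+\kappa/4)S(t)$, then
\[
b(t)\ge x-C\sqrt{L\log(2/\kappa)},
\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
We use the bound $\PP(\min_{[0,u]}B\le-y)\le e^{-y^2/(2u)}$. Put
$x_0\coloneqq x-\sqrt{2L\log(6/\kappa)}$. If $b<x_0$ on $(s,t]$, the Markov property gives
\[
S(t)\ge F(s,x)(1-\kappa/6)\ge(1+\kappa/4)(1-\kappa/6)S(t)>S(t),
\]
which is absurd. So there is $r_0\in(s,t]$ with $b(r_0)\ge x_0$. If $r_0=t$, we are done.

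Otherwise let $\Delta_k\coloneqq2^{-k}(t-r_0)$ and $s_k\coloneqq t-\Delta_k$. For $k\ge1$ the
interval $J_k\coloneqq(s_{k-1},s_k]$ has length $\Delta_k$. Set
\[
y_k\coloneqq\sqrt{6\Delta_k\log\frac{4L}{\kappa\Delta_k}},\qquad x_k\coloneqq x_{k-1}-y_k .
\]
We show by induction that there are $r_k\in J_k$ with $b(r_k)\ge x_k$. Suppose that $r_{k-1}$ has
been found and that $b<x_k$ on $J_k$. On $\{\tau>r_{k-1}\}$ we have $B_{r_{k-1}}>x_{k-1}$. By
Lemma~\ref{lem:properties}(a), the law of $B_{s_{k-1}}$ given $\tau>s_{k-1}$ dominates the normal
law with mean $x_{k-1}$ and variance $s_{k-1}-r_{k-1}$. Since $s_k-r_{k-1}\le3\Delta_k$, it follows
that
\[
\PP(\tau\in J_k\mid\tau>s_{k-1})\le\PP\Bigl(\min_{[0,3\Delta_k]}B\le-y_k\Bigr)
\le\frac{\kappa\Delta_k}{4L}.
\]
But the left-hand side is at least $1-e^{-\kappa\Delta_k/L}\ge\kappa\Delta_k/(2L)$. This
contradiction completes the induction.

The function $u\mapsto u\log(4L/(\kappa u))$ increases on $(0,L]$, and $\Delta_k\le2^{-k}L$. Hence
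$\sum_ky_k\le C\sqrt{L\log(2/\kappa)}$. Finally $r_k\to t$, so upper semicontinuity gives
$b(t)\ge x_0-\sum_ky_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The upper bound follows from \eqref{eq:upper} and Theorem~\ref{thm:survivors}. For the lower
bound note that $H(t)-H(t/2)\ge\kappa/2$. So there is $s\in[t/2,t)$ with $H(t)-H(s)=\kappa/2$. Let
$x\coloneqq m(s)-\sqrt{2t\log(8/\kappa)}$. By Lemma~\ref{lem:properties}(b),
\[
F(s,x)\ge(1-\kappa/8)S(s)=(1-\kappa/8)e^{\kappa/2}S(t)\ge(1+\kappa/4)S(t).
\]
Lemma~\ref{lem:edge} with $L=t$ gives $b(t)\ge m(s)-C\sqrt{t\log(2/\kappa)}$. By
Theorem~\ref{thm:survivors} and \eqref{eq:Dcont} we have $m(s)\ge D(t)-\sqrt{\kappa t}-C\sqrt t$,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
For large $t$, Theorem~\ref{thm:boundary} applies with $\kappa=1$. The function that equals
$\psi_{t/2}$ on $[0,t/2]$ and $\sqrt{2h}$ on $(t/2,t]$ belongs to $\mathcal A_t$. Hence
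$D(t)\ge\int_{t/2}^t\sqrt{2h}$, and so $D(t)/\sqrt t\to\infty$.
\end{proof}

\section{Regular hazard rates: Proof of Theorem~\ref{thm:regular}}\label{s:regular}

Conditions \ref{R1}--\ref{R3} serve to construct explicit curves whose survival functions are
close to $S$. We first show how estimates for such curves carry over to $F$. We then prove these
estimates, by methods that are classical for the direct problem
\cite{Nov81,Bra83,Ler86,Gro89}. The proof of the theorem concludes the section. We may enlarge
$T$ whenever convenient. We use the uniform convergence theorem and Karamata's theorem for
regularly varying functions \cite{BGT87} without further mention.

For a continuous function $g$ on $[T,\infty)$ and $U\ge T$ put
\begin{gather*}
\sigma^g_U\coloneqq\inf\{s\ge U:B_s\le g(s)\},\\
S^g_U(t)\coloneqq\PP(\sigma^g_U>t),\qquad F^g_U(t,x)\coloneqq\PP(\sigma^g_U>t,\,B_t>x).
\end{gather*}
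Note that $\sigma^g_U$ is the passage time of the boundary function that equals $-\infty$ on
$(0,U)$ and $g$ on $[U,\infty)$.

\begin{lemma}\label{lem:transfer}
The following hold for all $t>0$ and $x\in\R$.
\begin{enumerate}
\item[(a)] If $S^g_T\ge S$ on $[U,\infty)$, then $F(t,x)\le F^g_U(t,x)$.
\item[(b)] If $S^g_T\le S$ on $[U,\infty)$, then
$F(t,x)\ge\PP(\tau>U,\,\sigma^g_T>t,\,B_t>x)$.
\item[(c)] If $K\coloneqq\sup_{s\ge0}S^g_T(s)/S(s)<\infty$, then $F(t,x)\ge F^g_T(t,x)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply Proposition~\ref{prop:dominance}. In (a) we have $S\le S^g_U$ at all times,
because $S^g_U\ge S^g_T$ and $S^g_U=1$ on $[0,U)$. So we may take $\sigma=\tau$ and the boundary
function of $\sigma^g_U$. In (b) and (c) we take the boundary function $b$. In (b) we let
$\sigma=\sigma^g_T\wedge\tau$ on $\{\tau\le U\}$ and $\sigma=\sigma^g_T$ otherwise. In (c) we toss an
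independent coin and let $\sigma=\sigma^g_T$ with probability $1/K$ and $\sigma=0$ otherwise.
\end{proof}

Let $g$ be $C^2$ and put $Y_s\coloneqq B_s-g(U)$. Girsanov's theorem and integration by parts give,
for $t>U$ and $x\ge0$,
\begin{multline}\label{eq:girsanov}
F^g_U(t,g(t)+x)=e^{-\frac12\int_U^t(g')^2}\,
\E\Bigl[\exp\Bigl(g'(U)Y_U-g'(t)Y_t+\int_U^tg''(s)Y_s\dd s\Bigr);\\
Y>0\text{ on }[U,t],\ Y_t>x\Bigr].
\end{multline}
For $x=0$ the left-hand side is $S^g_U(t)$.

\subsection*{Decaying hazard rates}
Assume \ref{R1}. Put $w\coloneqq\sqrt{2h}$, $\rho\coloneqq(1-\beta)/2$ and $\mu\coloneqq2^{-1/3}a$, so
that $tw'(t)/w(t)\to-\rho$. Define
\[
e(t)\coloneqq\mu\rho^{2/3}w(t)^{-1/3}t^{-2/3},\qquad
E(t)\coloneqq\int_T^te,\qquad A(t)\coloneqq\int_T^twe .
\]
The functions $e$ and $we$ are regularly varying with indices $-(3+\beta)/6$ and $\beta/3-1$. Hence
\begin{equation}\label{eq:EA}
E(t)\sim\frac{6\,te(t)}{3-\beta}=\frac{3a(1-\beta)^{2/3}}{3-\beta}\Bigl(\frac t{w(t)}\Bigr)^{1/3},
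\qquad \frac{A(t)}{w(t)}\sim\frac{3\,te(t)}{\beta}.
\end{equation}
In particular $A/w$ and $E$ have the same order. We also have $e=o(w)$, $A\to\infty$ and $A=o(H)$.

\begin{lemma}\label{lem:R1}
Assume \ref{R1}, fix $\theta>0$ and let $g(t)\coloneqq\int_T^t(w-\theta e)$. If $T$ is large enough,
then for every $U\ge T$, as $t\to\infty$ and uniformly in $x\ge0$,
\begin{align*}
F^g_U(t,g(t)+x)&\le S(t)\exp\bigl((\theta-1+o(1))A(t)-g'(t)x\bigr),\\
S^g_U(t)&\ge S(t)\exp\bigl((\theta-1+o(1))A(t)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Since $e'=O(e/t)=o(w/t)$, we have $p\coloneqq-g''\sim\rho w/t$. For large $T$ both $p$ and $g'$ are
positive on $[T,\infty)$. The function $p$ is regularly varying with index $-1-\rho>-3/2$, and
$\mu p^{2/3}\sim we$. Moreover,
\[
\frac12\int_U^t(g')^2=H(t)-\theta A(t)+o(A(t)).
\]
For the upper bound we use $e^{-g'(t)Y_t}\le e^{-g'(t)x}$ in \eqref{eq:girsanov}, condition on $Y_U$
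and apply Lemma~\ref{lem:airy}; note that $\E e^{g'(U)Y_U}<\infty$. For the lower bound we restrict
\eqref{eq:girsanov} to $Y_U\in[1,2]$ and $Y_t\le\varepsilon p(t)^{-1/3}$. On this event
$g'(t)Y_t\le C_\beta\,\varepsilon A(t)$ for large $t$, by \eqref{eq:EA}. We apply
Lemma~\ref{lem:airy} again and let $\varepsilon\to0$.
\end{proof}

\subsection*{Converging hazard rates}

\begin{lemma}\label{lem:R2}
Assume \ref{R2}, put $c\coloneqq\sqrt{2\lambda}$ and let
$g(t)\coloneqq\int_T^t\bigl(\sqrt{2h(s)}-\frac3{2cs}\bigr)\dd s$. If $T$ is large enough, the
following hold.
\begin{enumerate}
\item[(a)] For $M\ge0$ and $U\ge T$ there is a constant $K$ such that, for $t\ge U+1$ and $x\ge0$,
\[
F^{g-M}_U(t,g(t)-M+x)\le KS(t)e^{-cx/4}.
\]
\item[(b)] The number $\liminf_{t\to\infty}S^{g-M}_T(t)/S(t)$ is positive for all $M\ge0$ and tends to
$\infty$ with $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
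By \ref{R2} we have $\sqrt{2h(s)}=c+O(s^{-1/2})$, and therefore
\[
\frac12\int_U^t(g')^2=H(t)-\frac32\log t+O(1).
\]
Also $K_0\coloneqq\int_T^\infty\sqrt s\,|g''(s)|\dd s$ is finite. Choose $T$ so large that
$|g'-c|\le c/4$ on $[T,\infty)$ and $\int_T^\infty|g''|\le c/4$.

We apply \eqref{eq:girsanov} to $g-M$. Given $Y_U=y$, $Y_t=z$ and $Y>0$ on $[U,t]$, the process $Y$ is
a three-dimensional Bessel bridge. It is thus the modulus of a Brownian bridge in $\R^3$ between a
point of modulus $y$ and a random point of modulus $z$. So $Y_s\le y+z+|\beta_s|$, where $\beta$ is a
centred Brownian bridge in $\R^3$, and
\[
\Bigl|\int_U^tg''Y\Bigr|\le\frac c4(y+z)+Z,\qquad Z\coloneqq\int_U^t|g''(s)|\,|\beta_s|\dd s .
\]
The coordinates of $\beta_s$ have variance at most $s$. Jensen's inequality with the weight
$\sqrt s\,|g''(s)|/K_0$ gives $\E e^Z\le\E e^{K_0|N|}<\infty$, where $N$ is standard normal in $\R^3$.
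Furthermore $\E e^{-Z}\ge1/\E e^Z$. It follows that $F^{g-M}_U(t,g(t)-M+x)/S(t)$ lies between
constant multiples of
\[
\E\int_x^\infty t^{3/2}p^0_{t-U}(Y_U,z)\,e^{cY_U/2-3cz/2}\dd z
\quad\text{and}\quad
\E\int_x^\infty t^{3/2}p^0_{t-U}(Y_U,z)\,e^{3cY_U/2-cz/2}\dd z .
\]
Here $Y_U=B_U-g(U)+M$, we set $p^0(y,\cdot)=0$ for $y\le0$, and the constants do not depend on $M$.
By \eqref{eq:p0} we have $u^{3/2}p^0_u(y,z)\le\sqrt{2/\pi}\,yz$, with equality in the limit
$u\to\infty$. The inequality gives (a). By Fatou's lemma the lower limit in (b) is at least a
constant multiple of $\E[Y_T^+e^{cY_T/2}]$, which gives (b).
\end{proof}

\subsection*{Growing hazard rates}
Assume \ref{R3}. For $\theta>0$ and large $t$ define $g_\theta$ by
\begin{equation}\label{eq:gtheta}
\Phibar\bigl(g_\theta(t)/\sqrt t\bigr)=\theta S(t),
\end{equation}
and put
\[
v(t)\coloneqq\sqrt{2H(t)/t},\qquad
\Gamma(y)\coloneqq\int_{y\vee0}^\infty\bigl(e^{-u}-e^{-\beta u}\bigr)\dd u .
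\]

\begin{lemma}\label{lem:R3}
Assume \ref{R3}, fix $\theta>0$ and let $g=g_\theta$. If $T$ is large enough, then for all $U\ge T$
and $y\in\R$
\[
F^g_U\bigl(t,g(t)+y/v(t)\bigr)/S(t)\to\theta\,\Gamma(y)\qquad\text{as }t\to\infty .
\]
The limit is unchanged if the event in the definition of $F^g_U$ is intersected with $\{\tau>U'\}$
for a fixed $U'$.
\end{lemma}

\begin{proof}
Let $z(t)\coloneqq g(t)/\sqrt t$ and $V(t)\coloneqq g(t)/t$. Then $z\sim\sqrt{2H}$ and $V\sim v$.
Differentiating \eqref{eq:gtheta} gives $z'=h\Phibar(z)/\phi(z)\sim h/z$. Hence
\begin{equation}\label{eq:V}
tV'(t)/V(t)\to\gamma\coloneqq(\beta-1)/2>0,
\end{equation}
and $V\to\infty$. Choose $T$ so that $V>0$ and $tV'/V\ge\gamma/2$ on $[T,\infty)$. We abbreviate
$z=z(t)$ and $V=V(t)$. For $u>0$ let
\[
\pi_t(u)\coloneqq\PP\bigl(\sigma^g_U>t\mid B_t=g(t)+u/V\bigr).
\]
We claim that $\pi_t(u)\to1-e^{-2\gamma u}$.

By time inversion, given $B_t$, the process $B_s/s-B_t/t$ is a Brownian motion evaluated at the time
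$1/s-1/t$. We substitute $s=t/(1+r/z^2)$ and rescale space by $Vt$. This gives, for a standard
Brownian motion $W$,
\[
\pi_t(u)=\PP\bigl(W_r>-u-k_t(r)\text{ for all }0\le r\le z^2(t/U-1)\bigr),
\]
where $k_t(r)\coloneqq z^2(1-V(s)/V)$. By \eqref{eq:V} we have $k_t(r)\to\gamma r$ locally uniformly.
In the whole range of $r$ we have
\[
k_t(r)\ge z^2\bigl(1-(1+r/z^2)^{-\gamma/2}\bigr)\ge c_1\min(r,z^2),
\qquad c_1\coloneqq1-2^{-\gamma/2}.
\]
So the probability that the condition fails at some $r\ge R$ is at most
\[
\PP(W_r\le-c_1r\text{ for some }r\ge R)+2\Phibar\bigl(c_1V\sqrt U\bigr).
\]
The second term vanishes as $t\to\infty$, and the first as $R\to\infty$. Therefore $\pi_t(u)$
converges to $\PP(W_r>-u-\gamma r\text{ for all }r\ge0)=1-e^{-2\gamma u}$, as claimed.

Since $1+2\gamma=\beta$ and $\phi(z)/z\sim\theta S(t)$, dominated convergence gives
\[
F^g_U(t,g(t)+y/V)=\frac{\phi(z)}z\int_{y\vee0}^\infty\pi_t(u)\,e^{-u-u^2/(2z^2)}\dd u
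\sim\theta S(t)\Gamma(y).
\]
As $V\sim v$, this is the first assertion.

For the second it suffices to show that $\PP(\tau\le U'\mid B_t=x)\to0$ for $x=g(t)+u/V$. The
conditioned process can be written as $W_s+s(x-W_t)/t$, and the slope $(x-W_t)/t$ tends to $\infty$ in
probability. Because $\xi>0$, almost surely $W>b$ on some interval $(0,\varepsilon]$. By
Theorem~\ref{thm:boundary}, $b$ is bounded above on $(0,U']$. Hence the probability that
$W_s+Ms>b(s)$ for all $s\in(0,U']$ tends to $1$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\textbf{Part (a).} By \eqref{eq:EA} we have to show that $b(t)=\int_T^tw-(1+o(1))E(t)$. Let $g$ be as
in Lemma~\ref{lem:R1}.

Take $\theta>1$. Then $S^g_T\ge S$ eventually, so $F\le F^g_U$ for some $U$ by
Lemma~\ref{lem:transfer}(a). With $x=2(\theta-1)A(t)/g'(t)$ we get $F(t,g(t)+x)<S(t)$ for large $t$.
By \eqref{eq:upper} and \eqref{eq:EA},
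\[
b(t)\le\int_T^tw-\theta E(t)+C_\beta(\theta-1)E(t)\qquad\text{for large }t,
\]
where $C_\beta$ depends only on $\beta$.

Take $\theta<1$. Then $S^g_T/S$ is bounded, and Lemma~\ref{lem:transfer}(c) gives
\[
F(s,g(s))\ge S(s)\exp\bigl(-(1-\theta+o(1))A(s)\bigr).
\]
Put $\delta\coloneqq2(1-\theta)A(t)/h(t)$ and $s\coloneqq t-\delta$. Then $\delta=o(t)$ and
$H(t)-H(s)\sim2(1-\theta)A(t)$. For large $t$ we thus have $F(s,g(s))\ge2S(t)$ and $h\ge1/\delta$ on
$[s,t]$. Lemma~\ref{lem:edge} with $\kappa=1$ and $L=\delta$ yields $b(t)\ge g(s)-C\sqrt\delta$. Here
$g(t)-g(s)\sim4(1-\theta)A(t)/w(t)$ and $\sqrt\delta=o(A(t)/w(t))$. Hence
\[
b(t)\ge\int_T^tw-\theta E(t)-C_\beta(1-\theta)E(t)\qquad\text{for large }t.
\]
Letting $\theta\to1$ in both bounds proves (a).

\textbf{Part (b).} Let $g$ be as in Lemma~\ref{lem:R2}. We have to show that $b-g$ is eventually
bounded. For large $M$ we have $S^{g-M}_T\ge S$ eventually. By Lemmas~\ref{lem:transfer}(a)
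and~\ref{lem:R2}(a) there is a constant $x$ with $F(t,g(t)+x)<S(t)$ for all large $t$. So
$b(t)\le g(t)+x$.

For $M=0$, Lemma~\ref{lem:R2} shows that $S^g_T/S$ is bounded and bounded away from $0$. By
Lemma~\ref{lem:transfer}(c) there is $c_2\in(0,1]$ with $F(s,g(s))\ge c_2S(s)$ for large $s$. Fix
$\delta$ with $\lambda\delta/2\ge1+\log(1/c_2)$. For large $t$ and $s=t-\delta$ we have
$h\ge\lambda/2\ge1/\delta$ on $[s,t]$ and $F(s,g(s))\ge2S(t)$. Lemma~\ref{lem:edge} gives
$b(t)\ge g(t-\delta)-C\sqrt\delta=g(t)-O(1)$.

\textbf{Part (c).} Let $\theta_*\coloneqq1/\Gamma(0)=\beta/(\beta-1)$ and $g_*\coloneqq g_{\theta_*}$.
Mills' ratio gives
\[
g_\theta(t)=\sqrt{2tH(t)}-\frac{\log(4\pi\theta^2H(t))+o(1)}{2v(t)} .
\]
The stated expansion is therefore equivalent to $v(b-g_*)\to0$.

By Lemma~\ref{lem:R3} with $y=0$ we have $S^{g_\theta}_T/S\to\theta/\theta_*$. So
Lemma~\ref{lem:transfer}(a) applies if $\theta>\theta_*$, and Lemma~\ref{lem:transfer}(b) applies if
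$\theta<\theta_*$. We evaluate both bounds by Lemma~\ref{lem:R3} and use
$v(g_*-g_\theta)\to\log(\theta/\theta_*)$. Letting $\theta\to\theta_*$, we obtain
\begin{equation}\label{eq:limitlaw}
F\bigl(t,g_*(t)+y/v(t)\bigr)/S(t)\to\theta_*\Gamma(y)\qquad\text{for all }y\in\R .
\end{equation}
For $y>0$ the limit is less than $1$. Hence $\limsup v(b-g_*)\le0$ by \eqref{eq:upper}.

For the converse fix $\eta\in(0,1)$ and put $\delta\coloneqq\eta/v(t)^2$ and $s\coloneqq t-\delta$. Then
$\delta=o(t)$, and $\delta h\to\beta\eta/2$ uniformly on $[s,t]$. With $\kappa\coloneqq\eta/2$ we thus
have $h\ge\kappa/\delta$ on $[s,t]$ for large $t$. By \eqref{eq:limitlaw} with $y=0$,
\[
F(s,g_*(s))\ge(1-o(1))e^{\kappa}S(t)\ge(1+\kappa/4)S(t)\qquad\text{for large }t.
\]
By \eqref{eq:V} we have $g_*(t)-g_*(s)\sim(1+\gamma)\eta/v(t)$. Lemma~\ref{lem:edge} with $L=\delta$ now
gives
\[
\liminf_{t\to\infty}v(t)\bigl(b(t)-g_*(t)\bigr)\ge-(1+\gamma)\eta-C\sqrt{\eta\log(4/\eta)} .
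\]
Letting $\eta\to0$ proves the expansion. The limit law follows from \eqref{eq:limitlaw}, because
$\theta_*\Gamma$ is the tail function of the sum of independent exponential variables with rates $1$
and $\beta$.
\end{proof}

\appendix

\section{Brownian motion in a slowly changing linear potential}\label{s:airy}

Estimates of the following kind are used in \cite{MZ16,Mal15}. Our potential changes on a different
scale, so we include a proof. Recall that $\mu=2^{-1/3}a$.

\begin{lemma}\label{lem:airy}
Let $p:[U,\infty)\to(0,\infty)$ be continuous and regularly varying with index greater than $-3/2$.
Under $\PP_y$ let $Y$ be a Brownian motion with $Y_U=y$, and put
\[
Z_t\coloneqq\exp\Bigl(-\int_U^tp(s)Y_s\dd s\Bigr)\mathbf 1_{\{Y>0\text{ on }[U,t]\}},
\qquad I(t)\coloneqq\int_U^tp^{2/3}.
\]
Then for every $\varepsilon>0$, as $t\to\infty$,
\begin{align*}
\sup_{y>0}\,\log\E_yZ_t&\le-(\mu+o(1))I(t),\\
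\inf_{y\in[1,2]}\log\E_y\bigl[Z_t;\,Y_t\le\varepsilon p(t)^{-1/3}\bigr]&\ge-(\mu+o(1))I(t).
\end{align*}
\end{lemma}

\begin{proof}
Let $(K_L)_{L\ge0}$ be the Feynman--Kac semigroup of $-\frac12\partial_y^2+y$ on $(0,\infty)$ with a
Dirichlet condition at $0$. This operator has discrete spectrum. Its lowest eigenvalue is $\mu$, which
is simple and has the positive eigenfunction $\Ai(2^{1/3}y-a)$. The operator $K_1$ is bounded from
$L^2$ to $L^\infty$, since its kernel is below the heat kernel. The function $K_1\mathbf 1$ lies in
$L^2$, since $K_1\mathbf 1(y)\le e^{1/6-y}$. The spectral theorem thus gives, for every compact
interval $J\subset(0,\infty)$ of positive length and all sufficiently large $L$,
\begin{equation}\label{eq:spectral}
\sup_{y>0}K_L\mathbf 1(y)\le Ce^{-\mu L},\qquad
\inf_{y\in[1,4]}K_L\mathbf 1_J(y)\ge c_Je^{-\mu L}.
\end{equation}
A constant potential $qy$ on a time interval of length $\ell$ is reduced to $K_L$ with $L=q^{2/3}\ell$
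by measuring space in units of $q^{-1/3}$.

Fix a large $L$ and a small $\eta>0$. For $t$ much larger than $U_1\ge U$, divide $[U_1,t]$ into
consecutive blocks, on each of which the integral of $p^{2/3}$ lies in $[L,2L]$. There are at most
$I(t)/L$ blocks. Since $sp(s)^{2/3}\to\infty$, a block that starts at $s$ has length $o(s)$. So we can
fix $U_1$ such that $p$ varies by a factor of at most $1+\eta$ on each block.

For the upper bound we replace $p$ by its minimum on each block. The Markov property and
\eqref{eq:spectral} give, uniformly in $y$,
\[
\log\E_yZ_t\le-\frac{\mu}{1+\eta}\bigl(I(t)-I(U_1)\bigr)+\frac{I(t)}L\,|\log C| .
\]

For the lower bound we replace $p$ by its maximum $q_k$ on the $k$-th block. We require that
$Y_{U_1}\in q_1^{-1/3}[1,4]$, which costs a factor that is bounded below uniformly in $y\in[1,2]$ and in
$t$. At the end of each block except the last we require $Y\in q_k^{-1/3}[2,3]$. For small $\eta$ this
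interval is contained in $q_{k+1}^{-1/3}[1,4]$. At the end of the last block we require
$Y_t\in q_k^{-1/3}[\varepsilon/2,\varepsilon]$, which implies $Y_t\le\varepsilon p(t)^{-1/3}$. By
\eqref{eq:spectral},
\[
\log\E_y\bigl[Z_t;\,Y_t\le\varepsilon p(t)^{-1/3}\bigr]
\ge-(1+\eta)\mu I(t)-\frac{I(t)}L\,|\log c_{[2,3]}|-O(1).
\]
Since $I(t)\to\infty$, both claims follow by letting first $t\to\infty$ and then $L\to\infty$ and
$\eta\to0$.
\end{proof}

\end{document}
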